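\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}
\usepackage{tikz}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\newcommand\Z{\mathbb{Z}}
\newcommand\Sym{\mathcal{S}}
\newcommand\Hec{\mathcal{H}_N}
\newcommand\M{\mathcal{M}}
\newcommand\Pa{\mathcal{P}}
\newcommand\DS{\mathcal{D}}
\newcommand\Conf{\mathrm{Conf}}
\newcommand\I{\mathrm{I}}
\newcommand\II{\mathrm{II}}
\newcommand\up{\mathsf{u}}
\newcommand\dn{\mathsf{d}}
\newcommand\pk{{\wedge}}
\newcommand\vl{{\vee}}
\newcommand\cp{{\cup}}

\title[A short proof of the Dyck strip rules]{A short proof of the Dyck strip
rules for maximal parabolic Kazhdan--Lusztig polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the two Dyck strip rules of Shigechi and Zinn-Justin
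for maximal parabolic Kazhdan--Lusztig polynomials, and of the inversion
formula relating them. All three follow from an inspection of the strips under
a single peak of the upper path.
\end{abstract}
\maketitle

\section{Introduction}

{\em Kazhdan--Lusztig polynomials} \cite{KL} express a distinguished basis of
the Hecke algebra in terms of the standard one. Deodhar \cite{Deo} extended
them to modules induced from a parabolic subalgebra, where they come in two
families $P^+$ and $P^-$. For the subgroup $\Sym_K\times\Sym_{N-K}$ of the
symmetric group $\Sym_N$, Lascoux and Sch\"utzenberger \cite{LS} computed $P^+$
by means of labelled trees, and Brenti \cite{Bre} computed $P^-$.

Shigechi and Zinn-Justin \cite{SZJ} described both families by tilings of the
region between two paths with {\em Dyck strips}, subject to one of two rules,
I and II. Their central theorem says that the generating matrices of the two
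rules are inverse to each other up to signs. They prove it by fixing a tiling
and classifying the ways to cut it into a part obeying rule I and a part
obeying rule II. Kenyon and Wilson \cite{KW} found the inversion formula
independently. Their proof is a cancellation in a formal sum of tilings, and
rests on two lemmas about the relative position of the tiles in an arbitrary
tiling. A weighted version is proved in \cite{KKP}. Fayers \cite{Fay} gave
another proof, through bijections that cut and reglue tiles and two bases of a
permutation module.

The aim of this paper is a proof that looks at only three columns of a tiling.
Let $A$ and $B$ be the generating matrices of rules I and II, with weight $q$
per strip, and let $\pk$ and $\vl$ insert a peak and a valley at a given place
in a path. Under a peak of the upper path, either all strips run parallel to
the peak, or one meets a strip made of a single box. Rule I puts the first such
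box at the top of its column, and rule II puts it at the bottom. This gives
\[
A\,\pk=\pk A+q\,A\,\vl,\qquad B\,\pk=\pk B+q\,\vl B .
\]
It follows at once that $A(q)B(-q)$ commutes with $\pk$, which is the inversion
formula by induction. The second identity also identifies $B$ with $P^-$, and a
transposition then identifies $A$ with the transpose of $P^+$. From
Kazhdan--Lusztig theory we use only the definition of the parabolic bases.

Each of the two identities has antecedents. For rule I, the alternative between
deleting a box and collapsing a column is due to Kim \cite[\S2]{Kim}, who also
credits Konvalinka and uses it to evaluate a sum over lower paths; see also
\cite[\S2]{KMPW} and \cite[\S3.2]{Fay}. On the side of $P^+$ it corresponds to
the recursion of \cite{LS}. For rule II, the identity appears for Dyck paths in
\cite[Lemmas 2.13, 2.14]{KKP}, after the inversion formula has been proved. On
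the side of $P^-$ it is the description of the basis by insertion of cups
\cite[Theorem 3.1]{FKK}. Our contribution is to read both identities off the
rules with one lemma, and to observe that together they prove the theorem. We
have not seen them combined in this way.

Section~\ref{sec:KL} recalls the definitions. Section~\ref{sec:paths} contains
the whole proof. Section~\ref{sec:rel} relates it to the
Lascoux--Sch\"utzenberger recursion and to weighted tilings, and the appendix
works out an example.

\section{Kazhdan--Lusztig polynomials}\label{sec:KL}

\subsection{Definition}
Let $R=\Z[t,t^{-1}]$ and $q=t^{-1}$. The Hecke algebra $\Hec$ is the
$R$-algebra generated by $T_1,\dots,T_{N-1}$, subject to the braid relations
and to $(T_i-t)(T_i+t^{-1})=0$. Its bar involution is the ring automorphism
with $\overline t=t^{-1}$ and $\overline{T_i}=T_i^{-1}$. It fixes $T_i+t^{-1}$
and $T_i-t$.

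For $0\le K\le N$ and $\epsilon=\pm$, the module $\M^\epsilon_{N,K}$ has a
basis $(m_x)$ indexed by the cosets $x\in\Sym_N/(\Sym_K\times\Sym_{N-K})$, and
\begin{equation}\label{eq:action}
T_i\,m_x=
\begin{cases}
\epsilon t^{\epsilon}m_x & s_ix=x,\\
m_{s_ix} & s_ix>x,\\
m_{s_ix}+(t-t^{-1})m_x & s_ix<x,
\end{cases}
\end{equation}
where $s_i=(i,i+1)$ and $<$ is the Bruhat order. The module is generated by the
vector $m_e$ of the identity coset. It carries a bar involution
$\overline{h\,m_e}=\overline h\,m_e$, $h\in\Hec$.

\begin{theorem}[Deodhar \cite{Deo}]\label{thm:Deo}
For each coset $y$, the module $\M^\epsilon_{N,K}$ contains exactly one
bar-invariant vector
\[
C^\epsilon_y=\sum_{x\le y}P^\epsilon_{x,y}\,m_x
\]
with $P^\epsilon_{y,y}=1$ and $P^\epsilon_{x,y}\in q\Z[q]$ for $x<y$.
\end{theorem}

These are the parabolic Kazhdan--Lusztig polynomials, normalized as in
\cite{SZJ}.

\subsection{Description by paths}\label{sec:words}
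Let $\Pa_{N,K}$ be the set of paths from $(0,0)$ with $K$ steps $\up=(1,1)$ and
$N-K$ steps $\dn=(1,-1)$. We write paths as words. The height of $\alpha$ at
abscissa $x$ is $\alpha(x)$, and $\alpha\preceq\beta$ means that $\alpha$ is
weakly below $\beta$. A path has a {\em peak} (resp.\ {\em valley}) at $i$ if
its steps $i$ and $i+1$ are $\up\dn$ (resp.\ $\dn\up$). The only path without
a peak is the lowest one, $\dn^{N-K}\up^K$.

The group $\Sym_N$ acts on $\Pa_{N,K}$ by permuting steps. Taking the lowest
path as base point indexes the basis of $\M^-=\M^-_{N,N-K}$ by $\Pa_{N,K}$, and
the Bruhat order becomes $\preceq$. Taking the highest path does the same for
$\M^+=\M^+_{N,K}$, and the Bruhat order becomes $\succeq$ (see
\cite[\S2.4]{BB}). We identify both modules with the free $R$-module $V_{N,K}$
on $\Pa_{N,K}$, and write $\alpha$ for $m_\alpha$.

Let $E_i$ be the matrix of $T_i+t^{-1}$ on $\M^-$. By \eqref{eq:action}, it
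acts on steps $i$ and $i+1$ by
\begin{equation}\label{eq:E}
\up\up,\ \dn\dn\mapsto0,\qquad
\dn\up\mapsto\omega,\qquad
\up\dn\mapsto t\,\omega,\qquad
\text{where }\omega=\up\dn+q\,\dn\up .
\end{equation}
In particular $E_i$ is symmetric. Let a star denote the substitution
$t\mapsto-t$. Again by \eqref{eq:action}, the matrix of $T_i-t$ on $\M^+$ is
$E_i^*$.

Call an additive map $\psi$ {\em semilinear} if $\psi(tv)=t^{-1}\psi(v)$. Since
$m_e$ generates the module, the bar involution of $\M^-$ is the only semilinear
map that fixes the lowest path and commutes with all $E_i$. Likewise, that of
$\M^+$ is the only one that fixes the highest path and commutes with all
$E_i^*$.

\section{Path representation}\label{sec:paths}

\subsection{Dyck strips}
A {\em box} is a point $(x,y)\in\Z^2$ with $x+y$ odd, pictured as the square
with corners $(x\pm1,y)$ and $(x,y\pm1)$. It lies in {\em column} $x$. Its NE,
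NW, SE and SW neighbours are $(x\pm1,y\pm1)$, and the boxes just above and just
below it are $(x,y\pm2)$. For $\alpha\preceq\beta$, let $\beta/\alpha$ be the
set of boxes with $\alpha(x)<y<\beta(x)$. We write $|\alpha|$ for the number of
boxes between $\alpha$ and the lowest path.

A {\em Dyck strip} is a set of boxes $D=\{(x,h(x)):x_0\le x\le x_1\}$, where
$h$ has steps $\pm1$ and $h(x)\ge h(x_0)=h(x_1)$ for all $x$. It has an odd
number of boxes, at most one in each column. We attach two sets to it:
\begin{itemize}
\item $D^{\I}$ consists of the boxes just below a box of $D$;
\item $D^{\II}$ consists of the boxes outside $D$ that are just above, NW or NE
of a box of $D$.
\end{itemize}
Thus $D^{\II}$ is the translate $D+(0,2)$, together with the NW neighbour of
the first box of $D$ and the NE neighbour of the last. A {\em configuration} in
$\beta/\alpha$ is a partition $\DS$ of $\beta/\alpha$ into Dyck strips. For
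$X=\I,\II$, the rules of \cite{SZJ} read as follows.

\begin{description}
\item[Rule $X$] For distinct $D,D'\in\DS$, if $D^X$ meets $D'$ then
$D^X\subseteq D'$.
\end{description}

Each rule is a condition on pairs of strips, so it survives the deletion of a
strip.

\begin{defn}
Let $\Conf^X(\alpha,\beta)$ be the set of configurations in $\beta/\alpha$
obeying rule $X$. It is empty unless $\alpha\preceq\beta$. Put
\[
Q^X_{\alpha,\beta}=\sum_{\DS\in\Conf^X(\alpha,\beta)}q^{|\DS|},
\]
where $|\DS|$ is the number of strips. We denote the matrices $Q^{\I}$ and
$Q^{\II}$ by $A$ and $B$. They act on every $V_{N,K}$, by
$A\beta=\sum_\alpha Q^{\I}_{\alpha,\beta}\,\alpha$ and
$B\beta=\sum_\alpha Q^{\II}_{\alpha,\beta}\,\alpha$.
\end{defn}

Both matrices are unitriangular for $\preceq$, with off-diagonal entries in
$q\Z[q]$. In the notation of \cite{SZJ},
$Q^X_{\alpha,\beta}=Q^{X,-}_{\alpha,\beta}=Q^{X,+}_{\beta,\alpha}$. We shall
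prove
\[
\underbrace{P^-=B}_{\text{Theorem \ref{thm:minus}}},\qquad
\underbrace{AB^*=1}_{\text{Theorem \ref{thm:inv}}},\qquad
\underbrace{P^+=A^{\mathsf T}}_{\text{Theorem \ref{thm:plus}}},
\]
which are Theorem 5, Theorem 6 and Corollary 2 of \cite{SZJ}.

\subsection{The strips under a peak}
Fix $1\le i<N$. Let $\pk=\pk_i$ and $\vl=\vl_i$ be the linear maps
$V_{N-2,K-1}\to V_{N,K}$ that insert $\up\dn$ and $\dn\up$, respectively, after
the first $i-1$ steps of a path.

A {\em hat} consists of a box in column $i$, its {\em apex}, and the SW and SE
neighbours of that box. The hats partition columns $i-1$, $i$ and $i+1$. If a
path has a peak at $i$, each hat lies entirely above it or entirely below it.
Call a configuration in $\beta/\alpha$ {\em stretched} if $\alpha$ and $\beta$
both have a peak at $i$ and each hat between them lies in a single strip.

\begin{lemma}\label{lem:stretch}
The stretched configurations in $\Conf^X(\pk\alpha',\pk\beta')$ are in
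bijection with $\Conf^X(\alpha',\beta')$, and the bijection preserves the
number of strips.
\end{lemma}

\begin{proof}
Collapse each hat to one box by the map
\[
\pi(x,y)=
\begin{cases}
(x,y) & x<i,\\
(i-1,y-1) & x=i,\\
(x-2,y) & x>i.
\end{cases}
\]
The region between $\pk\alpha'$ and $\pk\beta'$ is $\pi^{-1}(\beta'/\alpha')$,
and a configuration in it is stretched exactly when its strips are unions of
fibres of $\pi$. Inserting or deleting a factor $\up\dn$ in a Dyck path gives a
Dyck path. Hence $\pi$ maps the stretched configurations bijectively, strip by
strip, onto the configurations in $\beta'/\alpha'$.

For a strip $D$ that is a union of fibres we have $\pi(D^X)=\pi(D)^X$. Indeed,
$\pi$ commutes with vertical translations, so only the two end boxes of
$D^{\II}$ need checking. The first box of $D$ is not in column $i$ or $i+1$, so
$\pi$ moves it and its NW neighbour by the same vector. The last box is treated
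symmetrically. Consequently $D^X$ meets (resp.\ is contained in) another such
strip $D'$ if and only if $\pi(D)^X$ meets (resp.\ is contained in) $\pi(D')$.
So the bijection respects rule $X$.
\end{proof}

\begin{lemma}\label{lem:box}
Suppose that $\beta$ has a peak at $i$, and let $\DS$ be a configuration in
$\beta/\alpha$ that is not stretched. Let $b$ be the apex of the highest hat
below $\beta$ that is not contained in a strip. Then $\{b\}$ is a strip of
$\DS$.
\end{lemma}

\begin{proof}
The hat just above that of $b$ contains the NW and NE neighbours of $b$. It
lies either above $\beta$ or in a strip, and that strip does not contain $b$,
since it already has a box in column $i$. In both cases these two neighbours
are above $\alpha$. If $b$ were below $\alpha$, then $\alpha$ would have a peak
at the top corner of $b$, and $\DS$ would be stretched.

So $b$ belongs to a strip $D$, which contains neither its NW nor its NE
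neighbour. Suppose that $D$ contains one of the two lower neighbours. Then $b$
is not a lowest box of $D$, hence not an end of $D$. So $D$ contains both lower
neighbours, contrary to the choice of $b$. Therefore $D=\{b\}$.
\end{proof}

\begin{figure}[ht]
\begin{tikzpicture}[scale=0.42]
\begin{scope}
\draw[dotted] (-1,-1.5)--(-1,5.5) (1,-1.5)--(1,5.5);
\draw (-1,2)--(0,3)--(1,2);
\draw[very thick] (-1,4)--(0,5)--(1,4) node[right]{$\beta$};
\draw[very thick] (-1,0)--(0,1)--(1,0) node[right]{$\alpha$};
\node at (0,-2.6) {stretched};
\end{scope}
\begin{scope}[xshift=8cm]
\draw[dotted] (-1,-1.5)--(-1,5.5) (1,-1.5)--(1,5.5);
\draw[fill=black!15] (-1,4)--(0,5)--(1,4)--(0,3)--cycle;
\node at (0,4) {$b$};
\node at (0,1.5) {$\vdots$};
\draw[very thick] (-1,4)--(0,5)--(1,4) node[right]{$\beta$};
\node at (0,-2.6) {rule I};
\end{scope}
\begin{scope}[xshift=16cm]
\draw[dotted] (-1,-1.5)--(-1,5.5) (1,-1.5)--(1,5.5);
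\draw[fill=black!15] (-1,0)--(0,1)--(1,0)--(0,-1)--cycle;
\node at (0,0) {$b$};
\draw (-1,2)--(0,3)--(1,2);
\draw[very thick] (-1,4)--(0,5)--(1,4) node[right]{$\beta$};
\draw[very thick] (-1,0)--(0,-1)--(1,0) node[right]{$\alpha$};
\node at (0,-2.6) {rule II};
\end{scope}
\end{tikzpicture}
\caption{The band $i-1\le x\le i+1$ in a stretched configuration, and in the
remaining configurations under each rule.}\label{fig:band}
\end{figure}

\begin{prop}\label{prop:rec}
We have
\begin{align}
A\,\pk&=\pk A+q\,A\,\vl,\label{eq:A}\\
B\,\pk&=\pk B+q\,\vl B.\label{eq:B}
\end{align}
\end{prop}

\begin{proof}
Apply both sides to a path $\beta'$, put $\beta=\pk\beta'$, and compare the
coefficients of a path $\alpha$. The left-hand side counts
$\Conf^X(\alpha,\beta)$. By Lemma~\ref{lem:stretch}, the stretched
configurations give the first term on the right. Take one that is not
stretched, and let $b$ be the box of Lemma~\ref{lem:box} (see
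Fig.~\ref{fig:band}).

{\em Rule I.} If the hat just above that of $b$ lay in a strip $D$, then
$D^{\I}$ would meet the strip $\{b\}$ without being contained in it. So that
hat is above $\beta$, and $b$ is the box between $\vl\beta'$ and $\beta$.
Deleting it leaves an element of $\Conf^{\I}(\alpha,\vl\beta')$. Conversely,
add $\{b\}$ to any element of this set. The result is not stretched. It obeys
rule I, because $\{b\}^{\I}$ is a single box and no strip has a box just above
$b$. This gives the term $qA\,\vl$.

{\em Rule II.} If the SW or SE neighbour of $b$ lay in a strip $D$, then
$D^{\II}$, which has at least three boxes, would meet $\{b\}$ without being
contained in it. So both neighbours are below $\alpha$. This means that
$\alpha=\vl\alpha'$ for some $\alpha'$, and that $b$ is the box between
$\alpha$ and $\pk\alpha'$. By the choice of $b$, deleting it leaves a stretched
element of $\Conf^{\II}(\pk\alpha',\beta)$. Conversely, add $\{b\}$ to any such
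element. The result is not stretched. It obeys rule II, because $\{b\}^{\II}$
is a hat, which lies in one strip or above $\beta$, and no strip has a box SW
of, SE of or just below $b$. By Lemma~\ref{lem:stretch}, this gives the term
$q\,\vl B$.
\end{proof}

We have no further need to look at tilings.

\subsection{The module $\M^-$}
Let $\cp_i=\pk_i+q\,\vl_i$ be the map that inserts $\omega$. Then \eqref{eq:B}
reads $B\,\pk_i=\cp_iB$.

\begin{theorem}\label{thm:minus}
For all $\alpha,\beta\in\Pa_{N,K}$ we have
$P^-_{\alpha,\beta}=Q^{\II}_{\alpha,\beta}$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:Deo}, it suffices to show that $B\beta$ is bar invariant.
Call a vector {\em reachable} if it is obtained from the lowest path by
applying a sequence of operators $E_j$. Reachable vectors are bar invariant.

We claim that if $v\in V_{N-2,K-1}$ is reachable, then so is every $\cp_iv$. By
\eqref{eq:E}, we have $E_2(\omega\,s)=s\,\omega$ and
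$E_1(s\,\omega)=\omega\,s$ for $s=\up,\dn$. Hence
\[
E_{i+1}\cp_i=\cp_{i+1},\qquad E_i\cp_{i+1}=\cp_i ,
\]
and for a given $v$ it is enough to prove the claim for one value of $i$. For
the lowest path $v=\dn^k\up^l$, we have
$\cp_{k+1}v=E_{k+1}(\dn^{k+1}\up^{l+1})$. If the claim holds for $v$, then it
holds for $E_jv$, because $\cp_{N-1}$ appends $\omega$ and so
$\cp_{N-1}E_jv=E_j\cp_{N-1}v$. This proves the claim.

Now either $\beta$ is the lowest path and $B\beta=\beta$, or
$\beta=\pk_i\beta'$ and $B\beta=\cp_iB\beta'$. By induction on $N$, the vector
$B\beta$ is reachable.
\end{proof}

The {\em link pattern} of $\beta$ pairs each step $\up$ with the first later
step $\dn$ at the same height, if there is one. For a set $S$ of these pairs,
let $\beta^S$ be the path obtained by exchanging the two steps of every pair in
$S$. Distinct sets $S$ give distinct paths.

\begin{cor}
We have $P^-_{\alpha,\beta}=t^{-|S|}$ if $\alpha=\beta^S$, and
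$P^-_{\alpha,\beta}=0$ if $\alpha$ is not of this form.
\end{cor}

\begin{proof}
The lowest path has no pairs, and the pairs of $\pk_i\beta'$ are those of
$\beta'$ together with the two inserted steps. So $B\,\pk_i=\cp_iB$ gives
$B\beta=\sum_Sq^{|S|}\beta^S$ by induction on $N$.
\end{proof}

\subsection{The inversion formula}

\begin{theorem}\label{thm:inv}
For all $\alpha,\gamma\in\Pa_{N,K}$,
\[
\sum_{\beta\in\Pa_{N,K}}(-1)^{|\beta|+|\gamma|}\,
Q^{\I}_{\alpha,\beta}\,Q^{\II}_{\beta,\gamma}=\delta_{\alpha,\gamma}.
\]
\end{theorem}

\begin{proof}
Strips have odd size, so the statement is $AB^*=1$. By \eqref{eq:B} with $q$
replaced by $-q$, and then by \eqref{eq:A},
\[
AB^*\,\pk_i=A\,(\pk_i-q\,\vl_i)\,B^*=\pk_i\,AB^* .
\]
By induction on $N$, it follows that $AB^*$ fixes every path with a peak. The
remaining path is the lowest one, which is fixed by both $A$ and $B^*$.
\end{proof}

\subsection{The module $\M^+$}
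The last step is the usual duality argument, which here amounts to transposing
a matrix.

\begin{theorem}\label{thm:plus}
For all $\alpha,\beta\in\Pa_{N,K}$ we have
$P^+_{\alpha,\beta}=Q^{\I}_{\beta,\alpha}$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:Deo}, it suffices to show that the vectors
$A^{\mathsf T}\beta$ are bar invariant in $\M^+$. They form a basis. Let $\psi$
be the semilinear map that fixes each of them. It fixes the highest path, which
belongs to this basis. Since $E_i$ is symmetric and $A=(B^*)^{-1}$, the matrix
of $E_i^*$ in this basis is
\[
(A^{\mathsf T})^{-1}E_i^*A^{\mathsf T}
=\bigl(AE_i^*A^{-1}\bigr)^{\mathsf T}
=\bigl((B^{-1}E_iB)^*\bigr)^{\mathsf T}.
\]
By Theorem~\ref{thm:minus}, the entries of $B^{-1}E_iB$ are the coordinates of
the bar-invariant vectors $E_iC^-_\beta$ in the bar-invariant basis
$(C^-_\alpha)$. They are therefore invariant under $t\mapsto t^{-1}$, and
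remain so after $t\mapsto-t$. Hence $\psi$ commutes with all $E_i^*$. By
Section~\ref{sec:words}, it is the bar involution of $\M^+$.
\end{proof}

Since $(A^{\mathsf T})^{-1}=(B^*)^{\mathsf T}$, we also recover Corollary 1 and
Theorem 4 of \cite{SZJ}.

\begin{cor}
In $\M^+$ we have
$m_\beta=\sum_\alpha Q^{\II}_{\beta,\alpha}(-q)\,C^+_\alpha$. Moreover,
\[
\sum_{\alpha\in\Pa_{N,K}}P^-_{\alpha,\beta}(-q)\,P^+_{\alpha,\gamma}(q)
=\delta_{\beta,\gamma}.
\]
\end{cor}

\section{Relation to other formulae}\label{sec:rel}

\subsection{The Lascoux--Sch\"utzenberger recursion}
By Theorem~\ref{thm:plus}, the identity \eqref{eq:A} says that
\[
P^+_{\pk\beta',\alpha}=q\,P^+_{\vl\beta',\alpha}+
\begin{cases}
P^+_{\beta',\alpha'}&\text{if }\alpha=\pk\alpha',\\
0&\text{if $\alpha$ has no peak at $i$.}
\end{cases}
\]
Up to conventions, this is the recursion behind the tree formula of \cite{LS};
see \cite[Lemma 5.2]{BS}. Here it is a consequence of the proof and is not
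assumed. For a direct bijection between labelled trees and configurations
obeying rule I, which we do not need, see \cite[\S4]{SZJ}.

\subsection{Weighted strips}
The proof of Theorem~\ref{thm:inv} also gives the weighted inversion formula of
\cite[Theorem 2.9]{KKP}, for paths with arbitrary endpoints. Give each strip
$D$ a weight $w(D)$ in a commutative ring, and define $A_w$ and $B_w$ by
replacing $q^{|\DS|}$ with $\prod_{D\in\DS}w(D)$. Put $w'(D)=w(\pi^{-1}D)$. Let
$\vl_w$ send a path $\alpha'$ to $w(\{b\})\,\vl\alpha'$, where $b$ is the box
between $\vl\alpha'$ and $\pk\alpha'$. The bijections in
Proposition~\ref{prop:rec} give
\[
A_w(\pk-\vl_w)=\pk A_{w'},\qquad B_w\,\pk=(\pk+\vl_w)B_{w'} .
\]
Hence $A_wB_{-w}\,\pk=\pk A_{w'}B_{-w'}$. Induction on $N$, for all weights at
once, yields $A_wB_{-w}=1$.

\appendix
\section{An example at $N=4$, $K=2$}
For $N=2$, both $A$ and $B$ fix $\dn\up$ and send $\up\dn$ to $\omega$.
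Applying \eqref{eq:A} at the first peak gives, in turn,
\begin{align*}
A(\dn\up\dn\up)&=\dn\up\dn\up+q\,\dn\dn\up\up,\\
A(\dn\up\up\dn)&=\dn\up\up\dn+q\,\dn\up\dn\up+q^2\,\dn\dn\up\up,\\
A(\up\dn\up\dn)&=\up\dn\up\dn+q\,\up\dn\dn\up+q\,\dn\up\up\dn
 +q^2\,\dn\up\dn\up+q^3\,\dn\dn\up\up,\\
A(\up\up\dn\dn)&=\up\up\dn\dn+q\,\dn\up\dn\up+q\,A(\up\dn\up\dn).
\end{align*}
Thus $Q^{\I}_{\dn\up\dn\up,\up\up\dn\dn}=q+q^3$. The term $q$ comes from the
stretched configuration, which is a single hat, and $q^3$ from three separate
boxes. By \eqref{eq:B},
\[
B^*(\up\up\dn\dn)=\up\up\dn\dn-q\,\up\dn\up\dn-q\,\dn\up\dn\up
+q^2\,\dn\dn\up\up ,
\]
and the formulae above show that $A$ sends this vector back to $\up\up\dn\dn$.

\end{document}
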